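# A short proof of temperature chaos for the continuum directed polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly, Ginsburg and Himwich proved that the free energies of the continuum directed random polymer at inverse temperatures $1\ll\beta_1\ll\beta_2$, driven by the same white noise, converge to two independent directed landscapes. We give a short proof from translation invariance. A shift of the noise of order $\beta_1^{2/3}$ moves the first free energy by a macroscopic amount and is invisible to the second. Every joint limit is therefore invariant under shifts of the first landscape alone. Averaging over these shifts gives independence. No estimate on the polymer is needed beyond convergence at a single temperature.

## 1. The theorem

Let $\mathbb R^4_\uparrow=\{(s,x;t,y)\in\mathbb R^4:s<t\}$. Let $E=C(\mathbb R^4_\uparrow)$, a Polish space under uniform convergence on compact sets. Fix a space-time white noise $\xi$, and let $Z_\beta(s,x;t,y)$ be the fundamental solution of the stochastic heat equation

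$$
\partial_tZ_\beta=\tfrac12\partial_y^2Z_\beta+\beta Z_\beta\,\xi(t,y),
\qquad Z_\beta(s,x;s,\cdot)=\delta_x .
$$

We use the positive, jointly continuous version of [AJRS, Theorem 2.2]. The same noise drives all values of $\beta$. Put $\ell_\beta=2^{1/3}\beta^{2/3}$, and define the rescaled free energy

$$
\mathfrak H_\beta(s,x;t,y)=\frac{2^{1/3}}{\beta^{4/3}}
\left(\log Z_\beta(s,\ell_\beta x;t,\ell_\beta y)-2\log\beta+\frac{(t-s)\beta^4}{24}\right).
\tag{1}
$$

Let $\mathcal L$ denote the directed landscape of [DOV], with time coordinates written first. Both $\mathfrak H_\beta$ and $\mathcal L$ are random elements of $E$. We write $\Rightarrow$ for convergence in distribution.

**Theorem 1** (the main theorem of [GGH]). *If $\beta_1,\beta_2\to\infty$ and $\beta_1/\beta_2\to0$, then*

$$
(\mathfrak H_{\beta_1},\mathfrak H_{\beta_2})\Rightarrow(\mathcal L_1,\mathcal L_2)
\quad\text{in }E\times E,
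$$

*where $\mathcal L_1$ and $\mathcal L_2$ are independent directed landscapes.*

### Previous work

Temperature chaos for directed polymers was predicted in the physics literature [FH, SY]. Wu [Wu] proved that each marginal in Theorem 1 converges. Himwich and Parekh [HP] showed that the rescaled solution of the KPZ equation becomes independent of its driving noise.

Theorem 1 is due to Ganguly, Ginsburg and Himwich, and theirs is the only earlier proof I know of. It occupies Sections 2–6 of [GGH] and has three parts.

1. The polymer at $\beta_1$ is confined to a strip that is thin on the scale $\ell_{\beta_2}$.
2. The partition function restricted to this strip is measurable with respect to the noise in the strip. This is proved by chaos expansions.
3. Resampling the strip barely changes $\mathfrak H_{\beta_2}$. This key estimate uses an Efron–Stein inequality, Brownian comparison for the Airy process, tail bounds for the KPZ equation, and convergence of polymers to geodesics.

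### What is new

The contribution of this paper is the proof in Section 3. It keeps the starting observation of [GGH], that $\ell_{\beta_1}\ll\ell_{\beta_2}$, and replaces all three parts above by a symmetry argument. It uses no result of [GGH], and the polymer measure never appears.

The argument needs one qualitative property of a single directed landscape, namely that correlations decay under spatial shifts. This is known, and Section 4 proves it for completeness. Section 5 extends the theorem to any finite number of temperatures and gives a related statement about thin strips.

## 2. Inputs

For $u=(s,x;t,y)\in\mathbb R^4_\uparrow$, $a\in\mathbb R$ and $h\in E$, write

$$
u+a=(s,x+a;t,y+a),\qquad (T_ah)(u)=h(u+a).
$$

The map $(a,h)\mapsto T_ah$ is continuous from $\mathbb R\times E$ to $E$. Indeed, suppose $a_n\to a$ and $h_n\to h$, and let $K\subset\mathbb R^4_\uparrow$ be compact. The sets $K+a_n$ and $K+a$ all lie in one compact subset of $\mathbb R^4_\uparrow$. On that set $h_n\to h$ uniformly and $h$ is uniformly continuous.

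We work on the canonical space of the noise. Let $\theta_b$ be the measure-preserving shift $\xi(t,x)\mapsto\xi(t,x+b)$. We use two facts about the polymer, both of which are also inputs in [GGH].

**(A) Translation covariance** [AJRS, Proposition 2.3]. For each $b\in\mathbb R$, almost surely $Z_\beta\circ\theta_b=T_bZ_\beta$ for all $\beta$. That is, shifting the noise shifts the solution.

**(B) Convergence at one temperature** [Wu, Theorem 1.6]. As $\beta\to\infty$, $\mathfrak H_\beta\Rightarrow\mathcal L$ in $E$.

Wu states (B) at inverse temperature $1$ and large time. The form above follows from the scaling identity $Z_\beta(s,x;t,y)\overset d=\beta^2Z_1(\beta^4s,\beta^2x;\beta^4t,\beta^2y)$, which holds as an identity of processes [AJRS, Proposition 2.3].

Call $g:E\to[0,1]$ a *test function* if

$$
g(h)=G\big(h(u_1),\dots,h(u_m)\big)
\tag{2}
$$

for some $u_1,\dots,u_m\in\mathbb R^4_\uparrow$ and some continuous $G:\mathbb R^m\to[0,1]$. Point evaluations generate the Borel $\sigma$-field of $E$, so the expectations of test functions determine a law on $E$.

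The landscape is stationary: $T_a\mathcal L\overset d=\mathcal L$ [DOV, Lemma 10.2]. The following lemma is proved in Section 4.

**Lemma 2.** *For every test function $g$,*

$$
c_g(a):=\operatorname{Cov}\big(g(\mathcal L),g(T_a\mathcal L)\big)\longrightarrow0
\qquad\text{as }a\to\infty .
$$

## 3. Proof of Theorem 1

Take any sequence of pairs $(\beta_1,\beta_2)$ as in the theorem. By (B), the pairs $(\mathfrak H_{\beta_1},\mathfrak H_{\beta_2})$ are tight. Pass to a subsequence along which they converge in distribution to some $(\mathcal L_1,\mathcal L_2)$. Both marginals are directed landscapes, so it suffices to show that they are independent.

**Step 1: shift the noise.** By (A) and (1), $\mathfrak H_\beta\circ\theta_b=T_{b/\ell_\beta}\mathfrak H_\beta$ almost surely. Fix $a\in\mathbb R$ and take $b=a\ell_{\beta_1}$. Since $\theta_b$ preserves the law of the noise,

$$
\big(T_a\mathfrak H_{\beta_1},\,T_{\varepsilon a}\mathfrak H_{\beta_2}\big)
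\overset d=\big(\mathfrak H_{\beta_1},\,\mathfrak H_{\beta_2}\big),
\qquad \varepsilon=(\beta_1/\beta_2)^{2/3}.
$$

**Step 2: pass to the limit.** Since $\varepsilon\to0$, we have $(\varepsilon a,\mathfrak H_{\beta_1},\mathfrak H_{\beta_2})\Rightarrow(0,\mathcal L_1,\mathcal L_2)$. The continuous mapping theorem now gives

$$
(T_a\mathcal L_1,\mathcal L_2)\overset d=(\mathcal L_1,\mathcal L_2)
\qquad\text{for every }a\in\mathbb R.
\tag{3}
$$

**Step 3: average.** Let $g$ be a test function, and let $A\in\sigma(\mathcal L_2)$ be an event of positive probability. Put

$$
\bar g_N=\frac1N\sum_{a=1}^N g(T_a\mathcal L_1).
$$

By (3), each $g(T_a\mathcal L_1)$ has the same covariance with $\mathbf 1_A$ as $g(\mathcal L_1)$ does. Hence, by Cauchy–Schwarz and stationarity,

$$
\operatorname{Cov}\big(g(\mathcal L_1),\mathbf 1_A\big)^2
=\operatorname{Cov}(\bar g_N,\mathbf 1_A)^2
\le\operatorname{Var}(\bar g_N)
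\le\frac2N\sum_{a=0}^{N-1}|c_g(a)| .
$$

By Lemma 2, the right side tends to $0$ as $N\to\infty$. So $\mathbb E[g(\mathcal L_1)\mid A]=\mathbb E[g(\mathcal L_1)]$ for every test function $g$. Conditioning on $A$ therefore leaves the law of $\mathcal L_1$ unchanged, which means that $\mathcal L_1$ and $\mathcal L_2$ are independent. ∎

In the language of joinings [Fu], (3) says that the limit is a joining of the spatial shift with an identity system. Step 3 is the classical argument that an ergodic system and an identity system are disjoint; see [dlR].

## 4. Proof of Lemma 2

Spatial mixing of the landscape appears in [BSS, Lemma B.4], and with a rate in [HP, Section 3]. The idea, as in [Da, Proposition 2.6], is that distant last passage paths use disjoint parts of an independent environment. We need no rate, so the original convergence theorem of [DOV] is enough. We state it first.

Let $(B_i)_{i\in\mathbb Z}$ be independent two-sided standard Brownian motions. For reals $v<w$ and integers $j\ge k$, a *path* from $(v,j)$ to $(w,k)$ is a nonincreasing right-continuous function $\pi:[v,w]\to\{k,\dots,j\}$ with $\pi(w)=k$. Its *weight* $W(\pi)$ is the sum over $i$ of the increment of $B_i$ across the interval $\pi^{-1}(i)$.

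For $u=(s,x;t,y)$ and large $n$, set

$$
L_n(u)=n^{1/6}\Big(\sup_\pi W(\pi)-2(t-s)\sqrt n-2(y-x)n^{1/6}\Big).
\tag{4}
$$

The supremum is over paths from $(s+2xn^{-1/3},-\lfloor sn\rfloor)$ to $(t+2yn^{-1/3},-\lfloor tn\rfloor)$. Let $\pi_{n,u}$ be a maximizer. The *rescaled position* of a path $\pi$ is the function

$$
\hat\pi(r)=\frac{\pi(r)+nr}{2n^{2/3}}.
$$

**(C) Convergence of Brownian last passage percolation** [DOV, Theorems 1.5, 1.7 and 1.8]. One can couple $\mathcal L$ with copies of $(B_i)$, one copy for each $n$, so that the following hold for each fixed $u$.

- $L_n(u)\to\mathcal L(u)$ in probability.
- After an affine change of its domain to $[s,t]$, the function $\hat\pi_{n,u}$ converges uniformly, almost surely, to a continuous function $\Pi_u$, the geodesic of $\mathcal L$.
- $\Pi_{u+a}\overset d=\Pi_u+a$ for every $a\in\mathbb R$.

*Proof of Lemma 2.* Define $L_n^+(u)$ by (4), with the supremum restricted to paths satisfying $\hat\pi>0$ everywhere. Define $L_n^-(u)$ in the same way with $\hat\pi<0$. If there is no such path, assign the value $0$.

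A path with $\hat\pi>0$ has $\pi^{-1}(i)\subset(-i/n,\infty)$ for every $i$. So $L_n^+$ depends only on the increments of each $B_i$ to the right of $-i/n$. Likewise, $L_n^-$ depends only on the increments to the left of $-i/n$. Hence $L_n^+$ and $L_n^-$ are independent.

Let $g$ be as in (2), fix $a>0$, and put

$$
U^\pm=g(T_{\pm a}\mathcal L),\qquad
U_n^\pm=G\big(L_n^\pm(u_1\pm a),\dots,L_n^\pm(u_m\pm a)\big),
$$

$$
p(a)=\sum_{j=1}^m\mathbb P\big(\max|\Pi_{u_j}|\ge a\big).
$$

By (C), with probability at least $1-p(a)$, each of the geodesics $\Pi_{u_j+a}$ has a positive minimum. On this event, almost surely, $\hat\pi_{n,u_j+a}>0$ for all $j$ and all large $n$. Then $L_n^+(u_j+a)=L_n(u_j+a)$, so $U_n^+\to U^+$ in probability on this event. The same argument applies with the signs reversed. All these variables take values in $[0,1]$, so

$$
\limsup_{n\to\infty}\mathbb E|U^\pm-U_n^\pm|\le p(a).
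$$

Since $U_n^-$ and $U_n^+$ are independent,

$$
\begin{aligned}
|\operatorname{Cov}(U^-,U^+)|
&=\big|\operatorname{Cov}(U^--U_n^-,U^+)+\operatorname{Cov}(U_n^-,U^+-U_n^+)\big|\\
&\le\mathbb E|U^--U_n^-|+\mathbb E|U^+-U_n^+| .
\end{aligned}
$$

By stationarity, the left side is $|c_g(2a)|$. Letting $n\to\infty$ gives $|c_g(2a)|\le2p(a)$. Each $\Pi_{u_j}$ is continuous on a compact interval, hence bounded, so $p(a)\to0$ as $a\to\infty$. ∎

This completes the proof of Theorem 1.

## 5. Two by-products

**Corollary 3.** *Fix $k\ge2$. If $\beta_1\to\infty$ and $\beta_i/\beta_{i+1}\to0$ for $1\le i<k$, then $(\mathfrak H_{\beta_1},\dots,\mathfrak H_{\beta_k})$ converges in distribution in $E^k$ to $k$ independent directed landscapes.*

*Proof.* The tuples are tight by (B). Steps 1 and 2 show that every subsequential limit satisfies

$$
(T_a\mathcal L_1,\mathcal L_2,\dots,\mathcal L_k)\overset d=(\mathcal L_1,\mathcal L_2,\dots,\mathcal L_k)
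\qquad\text{for every }a\in\mathbb R.
$$

Step 3, applied with $A\in\sigma(\mathcal L_2,\dots,\mathcal L_k)$, shows that $\mathcal L_1$ is independent of $(\mathcal L_2,\dots,\mathcal L_k)$. Induct on $k$. ∎

The same averaging shows that the entire noise in a thin strip carries asymptotically no information about $\mathfrak H_\beta$. This uses only (A) and (B).

**Proposition 4.** *Let $w=w(\beta)>0$ satisfy $w=o(\beta^{2/3})$, and let $\mathcal G_w$ be the $\sigma$-field generated by the noise in $\mathbb R\times[-w,w]$. For every continuous $f:E\to[0,1]$,*

$$
\mathbb E[f(\mathfrak H_\beta)\mid\mathcal G_w]\longrightarrow\mathbb E f(\mathcal L)
\qquad\text{in }L^2\text{ as }\beta\to\infty.
$$

*Proof.* Put $F=f(\mathfrak H_\beta)$ and $V=\mathbb E[F\mid\mathcal G_w]-\mathbb EF$. By (B), it suffices to show that $\mathbb EV^2\to0$. For $j\ge1$, let

$$
V_j=V\circ\theta_{2jw},\qquad F_j=F\circ\theta_{2jw}=f(T_{2jw/\ell_\beta}\mathfrak H_\beta).
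$$

The $V_j$ are centred and bounded by $1$ in absolute value. They are independent, because they depend on the noise in non-overlapping strips. For every $j$,

$$
\mathbb EV^2=\mathbb E[VF]=\mathbb E[V_jF_j]\le\mathbb E[V_jF]+\mathbb E|F_j-F|.
$$

Averaging over $j=1,\dots,N$ and applying Cauchy–Schwarz gives

$$
\mathbb EV^2\le N^{-1/2}+\max_{j\le N}\mathbb E|F_j-F|.
$$

The function $(a,h)\mapsto|f(T_ah)-f(h)|$ is bounded and continuous, and it vanishes at $a=0$. Since $w/\ell_\beta\to0$, (B) shows that the maximum tends to $0$ for fixed $N$. Now let $N\to\infty$. ∎

**Scope.** The influence estimate of [GGH] says that the noise *outside* a thin strip nearly determines $\mathfrak H_\beta$. That is a stronger statement than Proposition 4, and Theorem 1 does not need it. Its zero-temperature analogue drives their separate theorem that the landscape is a two-dimensional black noise, which is not reproved here. Like the proof in [GGH], ours requires $\beta_1/\beta_2\to0$. It does not address their conjecture that decoupling begins at $\beta_2-\beta_1\gg\beta_1^{1/3}$.

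## References

[AJRS] T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Seppäläinen, *The Green's function of the parabolic Anderson model and the continuum directed polymer*, arXiv:2208.11255.

[BSS] O. Busani, T. Seppäläinen and E. Sorensen, *The stationary horizon and semi-infinite geodesics in the directed landscape*, Ann. Probab. 52 (2024). Numbering as in arXiv:2203.13242.

[Da] D. Dauvergne, *Non-uniqueness times for the maximizer of the KPZ fixed point*, Adv. Math. 442 (2024).

[DOV] D. Dauvergne, J. Ortmann and B. Virág, *The directed landscape*, Acta Math. 229 (2022), 201–285. Numbering as in arXiv:1812.00309.

[dlR] T. de la Rue, *An introduction to joinings in ergodic theory*, Discrete Contin. Dyn. Syst. 15 (2006), 121–142.

[FH] D. S. Fisher and D. A. Huse, *Directed paths in a random potential*, Phys. Rev. B 43 (1991), 10728.

[Fu] H. Furstenberg, *Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation*, Math. Systems Theory 1 (1967), 1–49.

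[GGH] S. Ganguly, V. Ginsburg and Z. Himwich, *Temperature chaos in directed polymers*, arXiv:2607.18194.

[HP] Z. Himwich and S. Parekh, *The directed landscape is a black noise*, arXiv:2404.16801.

[SY] M. Sales and H. Yoshino, *Fragility of the free-energy landscape of a directed polymer in random media*, Phys. Rev. E 65 (2002), 066131.

[Wu] X. Wu, *The KPZ equation and the directed landscape*, arXiv:2301.00547.
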